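# Coded Caching for Combination Networks: Order Optimality Uniformly in the Number of Relays per User

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a combination network, a server with $N$ files reaches $K=\binom Hr$ users through $H$ relays. Each user is connected to a distinct set of $r$ relays and caches $M$ files. Whether the optimal link load can be determined within a constant factor was left open for $r/K<M/N<1/(2r)$, even under uncoded placement. We determine it within a factor of $84$ for all $H$, $r$, $M$ and $N$. The constant is absolute, so $r$ may grow with the network. With $m=\min\{K,N,N/M\}$, the optimal load is
$$\Theta\!\left(\Big(1-\frac MN\Big)\frac{m^{1-1/r}}{r}\right).$$
The scheme has uncoded placement and a hybrid form. Its outer structure is the Maddah-Ali–Niesen scheme. Its inner structure is a product of Partition placement delivery arrays, used at several resolutions and combined with an MDS precoding. The same code gives constant-factor characterizations when the relays also have caches, and when users are connected to different numbers of relays.

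**Index Terms.** Coded caching, combination network, order optimality, placement delivery array (PDA), network coding.

## I. Introduction

Coded caching uses content stored at the users to make one transmission useful to many of them. In the model of Maddah-Ali and Niesen (MN) [1], a server with $N$ files is connected by one shared link to $K$ users, each with a cache of $M$ files. The MN scheme has load $\frac{K(1-M/N)}{1+KM/N}$ when $KM/N$ is an integer. After redundant transmissions are removed, it is optimal under uncoded placement [2], [3], and it is within a factor of about two of the unrestricted optimum [4].

Many caching schemes can be described by a placement delivery array (PDA) [5]. Two of them are used here: the MN PDA and the Partition PDA of [6].

### A. Combination Networks

The standard model for caching behind relays is the combination network of Ji *et al.* [7], [8]. The server has a separate link to each of $H$ relays, and there is one user for each set of $r$ relays. At the MN memory points, those works achieve the link load
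$$\min\left\{\frac{K(1-M/N)}{H},\ \frac{K(1-M/N)}{r(1+KM/N)}\right\}.\tag{1}$$
They also give a cut-set bound, and show that (1) is within a factor of $12$ of it when $M/N\ge 1/(2r)$.

Tang and Ramamoorthy [9], for $r\mid H$, and Zewail and Yener [10], in general, split the network into $H$ shared-link systems. At the corner points this gives
$$\frac{K(1-M/N)}{H\big(1+\frac{KMr}{HN}\big)}.\tag{2}$$
Later work proposed deliveries adapted to the topology [11], [12], asymmetric coded placements [13], [14], and schemes with small subpacketization [15], [16]. Caches at the relays were studied in [10], [17].

The closest work is that of Wan, Tuninetti, Ji and Piantanida [11]. For uncoded placement and $N\ge K$, they prove order optimality within a factor of $2$ when $M/N\le r/K$, and they settle several other special cases. They state that order optimality remains open in the regime
$$\frac rK<\frac MN<\frac1{2r}.\tag{3}$$
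To our knowledge, no later work has closed this regime.

### B. Hybrid Constructions

Our starting point is the hybrid scheme of Zhang, Wan, Cheng and Caire [18] for two-dimensional multi-access networks. That scheme regards the users as points of a grid, takes a one-dimensional scheme in each direction, and joins them as outer and inner structures. Each packet carries a vector of Partition PDA coordinates. The *tag-stars* determined by this vector guarantee that interfering packets are known.

After the relays are colored with $r$ colors, the users that see every color form an $r$-dimensional grid. We attach a Partition structure to each direction of this grid. Here the tag-stars decide which relays carry a packet, and how much of it they carry.

The main difficulty is caused by users that share almost all of their relays. Their mutual interference is tagged by very few relays, so its cost cannot be divided among all $r$ links. We overcome this by using the Partition structure at several resolutions. An alternating sum over the resolutions cancels every interfering packet, except those whose few tags are very rare.

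### C. Contribution and Paper Organization

Our results are as follows.

- We construct a *hybrid network code* that delivers arbitrary subsets of a message set to the users (Theorem 1).
- With the MN PDA as outer structure, the code is within a factor of $84$ of the optimal load for all parameters (Theorem 3). This settles the regime (3), with and without the restriction to uncoded placement.
- When the relays have caches, we determine the tradeoff between relay memory and server-to-relay load within absolute constants (Theorem 4).
- We prove a constant gap for networks whose users have any prescribed set of degrees (Theorem 5).

Several ingredients are borrowed. Separating multicast message generation from network delivery goes back to [7], [19]. The single-resolution form of our inner signals is close to the multi-access scheme of [20]. The alternating sum is Smolyak's combination formula [21], and inclusion–exclusion on a grid also underlies the cube scheme for private information retrieval [22]. The coloring step is the one used in color-coding [23]. Our converse (Theorem 2) combines the cuts of [7], [10] with the averaging argument of [4], [24], in the spirit of [11, Theorem 2]. The new part is the achievability.

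Section II recalls the shared-link schemes, and Section III defines the model. Section IV states the results and gives an example. Sections V and VI contain the main proofs, and Section VII concludes. Two lemmas are proved in the Appendices.

### Notations

- $[a]=\{1,\dots,a\}$, $[a:b]=\{a,\dots,b\}$ and $\mathbb N=\{0,1,2,\dots\}$.
- For a vector $\mathbf k$ over $\mathbb N$, $|\mathbf k|$ is the sum of its entries, and $\mathbf k_{\mathcal I}$ is its restriction to the index set $\mathcal I$.
- $\mathbb 1\{\cdot\}$ is an indicator. We set $\binom ab=0$ for $a<b$, and $N/0=\infty$.
- Data are vectors over a sufficiently large finite field $\mathbb F$ of characteristic two. Integer coefficients are read in $\mathbb F$.

## II. Preliminary Results on the Shared-Link Model

### A. MN PDA

Let $t\in[0:K]$. In the MN scheme [1], each file is divided into $\binom Kt$ packets, indexed by the $t$-sets of users. A user caches the packets whose index contains it, so $M/N=t/K$. For each $(t+1)$-set of users, the server forms one multicast message of the size of a packet.

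There are $\binom K{t+1}$ messages. Each user decodes its file from its cache and the $\binom{K-1}{t}$ messages whose index contains it.

### B. Partition PDA and Tag-Stars

Let $\Gamma$ be a finite abelian group. The rows of a Partition PDA [6] are indexed by $\mathbf f\in\Gamma^H$, and its columns form $H$ sub-arrays of width $|\Gamma|$. In row $\mathbf f$, the $h$-th sub-array has a star in column $f_h$, called a tag-star in [18].

We keep only column $0$ of each sub-array. This leaves $H$ users, and user $h$ caches the packets with $f_h=0$. Let $G_h$ be the file requested by user $h$, and let $\sigma\mathbf e_h$ be the vector with $\sigma$ in position $h$ and zeros elsewhere. Consider the signals
$$Y_\sigma(\mathbf f)=\sum_{h}G_h(\mathbf f+\sigma\mathbf e_h),\qquad \sigma\in\Gamma,\ \mathbf f\in\Gamma^H.\tag{4}$$
To obtain $G_h(\mathbf g)$, user $h$ takes $\sigma=g_h$ and $\mathbf f=\mathbf g-\sigma\mathbf e_h$. Every other term of (4) then lies in a row where user $h$ has a tag-star. Section V builds an $r$-dimensional version of (4).

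## III. System Model

A server holds $N$ independent uniform files $W_1,\dots,W_N$ of $B$ bits each, and has an error-free link to each of $H$ relays. Fix a nonempty set $\mathcal R\subseteq[H]$ of *degrees*. For each $\mathcal A\subseteq[H]$ with $|\mathcal A|\in\mathcal R$, there is one user, also denoted by $\mathcal A$, connected to the relays in $\mathcal A$. Any $x$ relays contain the relay sets of exactly
$$K_x=\sum_{r\in\mathcal R}\binom xr$$
users, and the total number of users is $K=K_H$. The **combination network** is the case $\mathcal R=\{r\}$.

- **Placement phase.** Each user stores at most $MB$ bits, where $0\le M\le N$. Each relay stores at most $M_0B$ bits. The stored contents are arbitrary functions of the files.
- **Delivery phase.** Each user requests one file, and the requests are known to all nodes. The server sends at most $RB$ bits to each relay. Each relay sends to its users functions of its cache and its received signal. Every user must decode its file.

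The triple $(M_0,M,R)$ is achievable if the worst-case error probability can be made to vanish as $B\to\infty$. We allow $o(B)$ additional bits in the above constraints.

Unless stated otherwise, $M_0=0$. The relays may then simply forward their signals, so $R$ is the max-link load of [7], [11]. We denote its infimum by $R^\star$, and by $R^\star_{\rm u}$ when the users must cache uncoded bits. Throughout the paper,
$$\delta=1-\frac MN,\qquad m=\min\Big\{K,\,N,\,\frac NM\Big\},\qquad x^\star=\min\{x\in\mathbb N: K_x\ge m\}.\tag{5}$$
Since $1\le m\le K$, we have $1\le x^\star\le H$.

The inner structure solves the following problem, which involves no caches.

**Definition 1.** In a *$(D,d)$ delivery problem*, the server has $D$ messages of equal, sufficiently large length. Each user requests an arbitrary set of at most $d$ of them. The *cost* of a code is the length of the longest signal sent to a relay, divided by the message length. The *fixed part* of a signal is a part that does not depend on the requests, and the rest is its *variable part*. ∎

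If every user has at least $r$ relays, an $[H,r]$ MDS code delivers all messages to all users at cost $D/r$. We call this the *MDS multicast code*. It has no variable part.

## IV. Main Results

### A. Proposed Schemes and Order Optimality

**Theorem 1 (Hybrid Network Code).** Let $\theta$ and $Q$ be positive integers with $\theta\le\min\mathcal R$. Every $(D,d)$ delivery problem has a linear code whose fixed and variable parts cost at most
$$\frac{2D}{\theta Q}\qquad\text{and}\qquad \frac{d}{2\theta Q}\sum_{r\in\mathcal R}\frac{(6rQ)^r}{r!},\tag{6}$$
respectively. ∎

The proof is given in Section V. For combination networks we use the following form.

**Corollary 1.** Let $\mathcal R=\{r\}$, and let $x\ge r$ be an integer. Every $(D,d)$ delivery problem has a linear code whose fixed and variable parts cost at most
$$\frac{\alpha D}{x}\qquad\text{and}\qquad\frac{\beta d}{x}\binom{x-1}{r},$$
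where $(\alpha,\beta)$ is either $(19,0)$ or $(50/3,\,25/6)$.

*Proof.* Let $Q=\lfloor (x-r)/(6r)\rfloor$, so that $x<r(6Q+7)$.

If $Q\le2$, then $1/r<19/x$, and the MDS multicast code suffices.

If $Q\ge3$, apply Theorem 1 with $\theta=r$. We have
$$\frac1{rQ}<\frac{6Q+7}{Qx}\le\frac{25}{3x},\qquad \frac{(6rQ)^r}{r!}\le\frac{(x-r)^r}{r!}\le\binom{x-1}{r}.$$
Substituting these into (6) gives the claim. ∎

The outer structure turns a delivery code into a caching scheme.

**Lemma 1 (Outer Structure).** Suppose that every $(D,d)$ delivery problem with $D\le md$ has a code of cost at most $cd$. Then $R^\star_{\rm u}\le c\delta$.

*Proof.* First let $m=N$. All users cache the same fraction $M/N$ of each file. The remaining parts have size $\delta$ and form an $(N,1)$ delivery problem, so the load is at most $c\delta$.

Otherwise $m=\min\{K,N/M\}$. Let $t_0=\lfloor KM/N\rfloor$, and use the MN scheme with $t\in\{t_0,t_0+1\}$, $t\le K$. For $t=K$ the load is zero. For $t<K$, the multicast messages form a delivery problem with $D=\binom K{t+1}$ and $d=\binom{K-1}t$. It satisfies
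$$\frac Dd=\frac K{t+1}\le\frac K{t_0+1}\le m.$$
Hence the load is at most $c\binom{K-1}t/\binom Kt=c(1-t/K)$. Memory sharing between the two values of $t$ gives $c\delta$. ∎

The next bound holds for arbitrary placement and delivery. It is proved in Section VI-A.

**Theorem 2 (Converse).** Let $(M_0,M,R)$ be achievable. For every $x\in[H]$ and every real $p$ with $1\le p\le\min\{m,K_x\}$,
$$R+\frac{5p}{4}\cdot\frac{M_0}{N}\ \ge\ \frac{\delta p}{4x}.\tag{7}$$
∎

We can now state the main result.

**Theorem 3 (Order Optimality).** For every combination network and all $M$ and $N$,
$$\frac14\cdot\frac{\delta m}{x^\star}\ \le\ R^\star\ \le\ R^\star_{\rm u}\ \le\ 21\cdot\frac{\delta m}{x^\star}.\tag{8}$$
In particular, the proposed scheme is optimal within a factor of $84$, and
$$\frac18\cdot\frac{\delta\, m^{1-1/r}}{r}\ \le\ R^\star\ \le\ 58\cdot\frac{\delta\, m^{1-1/r}}{r}.\tag{9}$$

*Proof.* The lower bound in (8) is (7) with $M_0=0$, $x=x^\star$ and $p=m$.

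For the upper bound, apply Corollary 1 with $x=x^\star$. By the minimality of $x^\star$, we have $\binom{x^\star-1}{r}<m$. So for $D\le md$, the cost is at most $(\alpha+\beta)md/x^\star\le21md/x^\star$. Lemma 1 completes the proof of (8).

The inequalities $(x/r)^r\le\binom xr\le(ex/r)^r$ for $x\ge r$ give
$$\frac re\,m^{1/r}\le x^\star\le\lceil r\,m^{1/r}\rceil\le2r\,m^{1/r}.$$
Together with $21e<58$, this yields (9). ∎

**Remark 1 (Comparison).** Fix $r\ge2$ and $0<M/N<1$, and let $H\to\infty$ with $N\ge K$. Both (1) and (2) tend to $(N/M-1)/r$. By (9), the optimal load is smaller than this by a factor of order $(N/M)^{1/r}$, which is unbounded in the regime (3). ∎

**Remark 2 (Role of the Resolutions).** The parameter $\theta$ is the number of resolutions. For $\theta=1$, no cancellation takes place, and optimizing (6) gives a load of order $\delta m^{1-1/r}$. This is a factor of order $r$ above the optimum. When $m^{1/r}\le r$, it does not even improve on the order of the MDS multicast code. The choice $\theta=r$ removes this factor. It also enlarges the variable part by a factor exponential in $r$, but a constant-factor reduction of $Q$ absorbs that loss. ∎

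The fixed part of the code can be stored at the relays in advance. This leads to the following result for the model of [10], [17].

**Theorem 4 (Cache-Aided Relays).** In a combination network, suppose that $(M_0,M,R)$ is achievable by any scheme. Then $(190M_0,\,M,\,168R)$ is achieved by a scheme built from Corollary 1, with uncoded placement at the users. ∎

Theorem 4 concerns the server-to-relay links. Since the code is linear, each relay can send to a user only its own summand of that user's requested messages. The relay-to-user load is therefore at most $\delta$.

**Theorem 5 (Mixed Degrees).** For every degree set $\mathcal R$ and all $H$, $M$ and $N$,
$$\frac14\cdot\frac{\delta m}{x^\star}\ \le\ R^\star\ \le\ R^\star_{\rm u}\ \le\ 260\cdot\frac{\delta m}{x^\star}.$$
∎

Theorems 4 and 5 are proved in Sections VI-B and VI-C.

### B. Example of the Hybrid Network Code in Theorem 1

Let $r=\theta=2$, $d=1$ and $\Gamma=\mathbb Z_Q\times\mathbb Z_2$. Each message is divided into packets indexed by $\mathbf f\in\Gamma^H$.

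**Fixed part.** Relay $h$ receives all of packet $\mathbf f$ if $f_h=(0,0)$, an MDS-coded half of it if $f_h=(0,1)$, and nothing otherwise. Thus it receives a fraction $3/(4Q)$ of each message. A user recovers a packet if one of its relays has coordinate $(0,0)$, or if both coordinates have first entry $0$.

**Variable part.** Color the relays with two colors. Consider the users $(b_1,b_2)$ in which $b_i$ has color $i$, and let $G_{b_1,b_2}$ be the data sent to such a user under this coloring. For the $3Q^2$ pairs $(\sigma_1,\sigma_2)\in\Gamma^2$ in which at most one second entry is nonzero, the server forms
$$Y_{\sigma_1,\sigma_2}(\mathbf f)=\sum_{(b_1,b_2)}G_{b_1,b_2}(\mathbf f+\sigma_1\mathbf e_{b_1}+\sigma_2\mathbf e_{b_2}).$$
These signals are distributed to the relays by the same rule as the messages.

**Decoding.** Suppose that user $(a_1,a_2)$ wants its packet $\mathbf g$. At resolution $k_i=1$ it takes $\sigma_i=g_{a_i}$. At resolution $k_i=0$ it takes $g_{a_i}$ with the second entry set to zero. It can recover
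$$O_{k_1k_2}=Y_{\sigma_1,\sigma_2}(\mathbf g-\sigma_1\mathbf e_{a_1}-\sigma_2\mathbf e_{a_2})$$
for $(k_1,k_2)\in\{(0,0),(1,0),(0,1)\}$, and it computes $O_{10}+O_{01}-O_{00}$. The contributions to this sum are as follows.

| User $(b_1,b_2)$ | Contribution |
|---|---|
| $b_1=a_1,\ b_2=a_2$ | The desired packet, with coefficient $1+1-1=1$. |
| $b_1=a_1,\ b_2\ne a_2$ | The terms in $O_{10}$ and $O_{00}$ cancel. The term in $O_{01}$ is carried in full by relay $a_2$. |
| $b_1\ne a_1,\ b_2=a_2$ | The terms in $O_{01}$ and $O_{00}$ cancel. The term in $O_{10}$ is carried in full by relay $a_1$. |
| $b_1\ne a_1,\ b_2\ne a_2$ | Three packets, each carried at least by half at both relays. |

All remaining interference is known from the fixed part. Each user has two different colors under half of all colorings, so the total cost is $\frac3{4Q}(D+6Q^2)$. For $D=600$ and $Q=10$, this equals $90$ for every $H$, whereas the MDS multicast code costs $300$.

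## V. Proof of Theorem 1

The construction has three steps: the tag structure, the fixed part and the variable part. We then verify decodability and compute the cost.

### A. Tag Structure and MDS Precoding

Let
$$\Gamma=\mathbb Z_Q\times\mathbb Z_2^{\theta-1},\qquad\Omega=\Gamma^H.$$
For $y=(y_0,\dots,y_{\theta-1})\in\Gamma$, define the following.

- The *depth* $\gamma(y)\in[0:\theta]$ is the number of leading zero entries of $y$.
- For $k\in[0:\theta-1]$, the *prefix* $y^{(k)}$ is $(y_0,\dots,y_k,0,\dots,0)$.
- The *length* $\lambda(y)$ is the least $k\ge0$ with $y=y^{(k)}$.

These definitions give
$$\gamma\big(y-y^{(k)}\big)\ge k+1,\qquad \lambda\big(y^{(k)}\big)\le k.\tag{10}$$
The depth $\gamma(f_h)$ is a graded tag-star of relay $h$ in row $\mathbf f\in\Omega$.

An *array* $A$ is a family of equal-length packets $A(\mathbf f)$, $\mathbf f\in\Omega$. We *spread* an array as follows. Divide each packet $A(\mathbf f)$ into $\theta$ pieces, and encode them with a $[\theta H,\theta]$ MDS code. Assign $\theta$ distinct coded pieces to each relay, and send to relay $h$ the first $\gamma(f_h)$ of its pieces.

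Row $\mathbf f$ is *visible* to user $\mathcal A$ if
$$\sum_{h\in\mathcal A}\gamma(f_h)\ge\theta.\tag{11}$$
By the MDS property, a user recovers every packet of a spread array that lies in a visible row.

For $j\in[\theta]$, a fraction $1/(Q2^{j-1})$ of the elements of $\Gamma$ have depth at least $j$. So spreading sends to each relay the fraction
$$\frac1\theta\sum_{j=1}^{\theta}\frac1{Q2^{j-1}}<\frac2{\theta Q}\tag{12}$$
of the array.

### B. Generation of the Fixed Part

Regard each of the $D$ messages as an array, and spread all of them. This does not depend on the requests. Afterwards, each user knows the packets of **every** message in all rows visible to it.

### C. Generation of the Variable Part

The variable part is sent in $d$ rounds, and each user obtains one requested message per round. A user with no request left is assigned an arbitrary message. Each degree is served separately. So fix one round and one $r\in\mathcal R$, and consider only the users of degree $r$.

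**Step 1: Coloring.** A user $\mathcal A$ is *colorful* for a map $\chi:[H]\to[r]$ if $\chi$ is a bijection on $\mathcal A$. Every user is colorful for exactly $P=r!\,r^{H-r}$ of the $r^H$ maps.

Divide every packet of every message into $P$ equal sub-packets. This divides each message into $P$ arrays. For each user, fix a bijection between the $P$ maps for which it is colorful and the $P$ arrays of its requested message.

Now fix $\chi$. For a colorful user $\mathcal B$, let $G_{\mathcal B}$ be the array assigned to $\chi$, and let $b_i$ be its relay of color $i$. It suffices to deliver $G_{\mathcal B}$ to each colorful user $\mathcal B$, for every $\chi$.

**Step 2: Inner signals.** Define the set of shifts
$$\mathcal S=\Big\{\boldsymbol\sigma\in\Gamma^r:\ \sum_{i=1}^r\lambda(\sigma_i)<\theta\Big\}.$$
For a colorful user $\mathcal B$, write $\boldsymbol\sigma\langle\mathcal B\rangle=\sum_{i=1}^r\sigma_i\mathbf e_{b_i}\in\Omega$. For each $\boldsymbol\sigma\in\mathcal S$, the server forms the array
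$$Y_{\boldsymbol\sigma}(\mathbf f)=\sum_{\mathcal B\ \text{colorful}}G_{\mathcal B}\big(\mathbf f+\boldsymbol\sigma\langle\mathcal B\rangle\big),\qquad\mathbf f\in\Omega,\tag{13}$$
and spreads it. All packet lengths are integers once the message length is divisible by a suitable number.

### D. Decodability

For $\mathbf k\in\mathbb N^r$, define
$$c_{\mathbf k}=\sum_{\boldsymbol\epsilon\in\{0,1\}^r}(-1)^{|\boldsymbol\epsilon|}\,\mathbb 1\{|\mathbf k|+|\boldsymbol\epsilon|<\theta\}.\tag{14}$$
Note that $c_{\mathbf k}=0$ when $|\mathbf k|\ge\theta$. The following lemma is proved in Appendix A.

**Lemma 2.** For $\mathcal I\subseteq[r]$ and $\mathbf l\in\mathbb N^{\mathcal I}$, let
$$C_{\mathcal I}(\mathbf l)=\sum_{\mathbf k\in\mathbb N^r:\ \mathbf k_{\mathcal I}=\mathbf l}c_{\mathbf k}.$$
Then $C_\emptyset=1$. If $\mathcal I\neq\emptyset$ and $|\mathbf l|+|\mathcal I|<\theta$, then $C_{\mathcal I}(\mathbf l)=0$. ∎

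Fix a colorful user $\mathcal A$, with relay $a_i$ of color $i$, and fix a row $\mathbf g\in\Omega$. We show that this user can recover $G_{\mathcal A}(\mathbf g)$.

For each $\mathbf k\in\mathbb N^r$ with $|\mathbf k|<\theta$, let
$$\boldsymbol\sigma^{\mathbf k}=\big(g_{a_1}^{(k_1)},\dots,g_{a_r}^{(k_r)}\big),\qquad \mathbf f^{\mathbf k}=\mathbf g-\boldsymbol\sigma^{\mathbf k}\langle\mathcal A\rangle .$$
By (10), $\boldsymbol\sigma^{\mathbf k}\in\mathcal S$. Also by (10), coordinate $a_i$ of $\mathbf f^{\mathbf k}$ has depth at least $1$ for every $i$. Since $r\ge\theta$, row $\mathbf f^{\mathbf k}$ is visible to $\mathcal A$. The user can therefore compute
$$T=\sum_{|\mathbf k|<\theta}c_{\mathbf k}\,Y_{\boldsymbol\sigma^{\mathbf k}}(\mathbf f^{\mathbf k})
=\sum_{\mathcal B\ \text{colorful}}\ \sum_{|\mathbf k|<\theta}c_{\mathbf k}\,G_{\mathcal B}\big(\mathbf g-\boldsymbol\sigma^{\mathbf k}\langle\mathcal A\rangle+\boldsymbol\sigma^{\mathbf k}\langle\mathcal B\rangle\big).\tag{15}$$

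Consider the contribution of one colorful user $\mathcal B$, and let $\mathcal I=\{i:b_i\ne a_i\}$. The two shifts cancel in every color outside $\mathcal I$. Hence the row appearing in (15) depends on $\mathbf k$ only through $\mathbf l=\mathbf k_{\mathcal I}$, and equals
$$\mathbf p_{\mathcal B}(\mathbf l)=\mathbf g+\sum_{i\in\mathcal I}\Big(g_{a_i}^{(l_i)}\mathbf e_{b_i}-g_{a_i}^{(l_i)}\mathbf e_{a_i}\Big).$$
So the contribution of $\mathcal B$ to $T$ is
$$\sum_{\mathbf l\in\mathbb N^{\mathcal I}:\ |\mathbf l|<\theta}C_{\mathcal I}(\mathbf l)\,G_{\mathcal B}\big(\mathbf p_{\mathcal B}(\mathbf l)\big).\tag{16}$$
There are two cases.

- **$\mathcal B=\mathcal A$.** Here $\mathcal I=\emptyset$, and (16) equals $G_{\mathcal A}(\mathbf g)$ by Lemma 2.

- **$\mathcal B\ne\mathcal A$.** Here $\mathcal I\ne\emptyset$. By Lemma 2, a term of (16) can be nonzero only if $|\mathbf l|+|\mathcal I|\ge\theta$. For $i\in\mathcal I$, relay $a_i$ is not in $\mathcal B$, because the only relay of color $i$ in $\mathcal B$ is $b_i$. Thus coordinate $a_i$ of $\mathbf p_{\mathcal B}(\mathbf l)$ is $g_{a_i}-g_{a_i}^{(l_i)}$, which has depth at least $l_i+1$ by (10). The depths at the relays of $\mathcal A$ therefore sum to at least $|\mathbf l|+|\mathcal I|\ge\theta$. The row is visible to $\mathcal A$, and the user knows this term from the fixed part.

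Subtracting the known terms from $T$ leaves $G_{\mathcal A}(\mathbf g)$. Since $\mathbf g$, $\chi$ and the round were arbitrary, every user recovers all its requested messages.

### E. Transmission Cost

By (12), the fixed part costs at most $2D/(\theta Q)$. For the variable part we need the following count, proved in Appendix B.

**Lemma 3.** If $\theta\le r$, then $|\mathcal S|\le(6Q)^r/4$. ∎

For one round and one degree $r$, the server spreads $r^H|\mathcal S|$ arrays, each of size $1/P$ of a message. By (12) and Lemma 3, their cost is at most
$$\frac2{\theta Q}\cdot\frac{r^H}{P}\cdot|\mathcal S|\le\frac{2}{\theta Q}\cdot\frac{r^r}{r!}\cdot\frac{(6Q)^r}{4}=\frac1{2\theta Q}\cdot\frac{(6rQ)^r}{r!}.$$
Summing over the $d$ rounds and over $r\in\mathcal R$ gives (6). All operations are linear, so Theorem 1 is proved.

## VI. Proofs of Theorems 2, 4 and 5

### A. Proof of Theorem 2

Fix $x$ relays, and let $s\le\min\{N,K_x\}$ be a positive integer. Choose $s$ users whose relays all lie among these $x$ relays, and denote their caches by $Z_1,\dots,Z_s$. Let $V$ be the joint cache content of the $x$ relays.

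Suppose that these users request distinct files $n_1,\dots,n_s$. Let $X$ be the signals sent to the $x$ relays, and put
$$U_k=(V,Z_1,\dots,Z_k,W_{n_1},\dots,W_{n_{k-1}}).$$
User $k$ decodes $W_{n_k}$ from $(X,U_k)$. Writing $\mathsf H$ for entropy, Fano's inequality gives
$$\mathsf H(X\mid U_k)\ge \mathsf H(W_{n_k}\mid U_k)+\mathsf H(X\mid U_k,W_{n_k})-o(B).$$
For $k<s$, the last entropy is at least $\mathsf H(X\mid U_{k+1})$. Iterating, we get
$$xRB\ge\sum_{k=1}^s\mathsf H(W_{n_k}\mid U_k)-o(B).\tag{17}$$

Fix $n_1,\dots,n_{k-1}$. The other $N-k+1$ files are independent given $W_{n_1},\dots,W_{n_{k-1}}$. Hence their conditional mutual informations with $(V,Z_1,\dots,Z_k)$ sum to at most $(xM_0+kM)B+o(B)$. Averaging (17) over all choices of distinct requests and letting $B\to\infty$ gives
$$xR\ge\sum_{k=1}^s\Big(1-\frac{kM+xM_0}{N-k+1}\Big).\tag{18}$$

If $p\le4$, take $s=1$. Then $R+M_0/N\ge\delta/x$, which implies (7).

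If $p>4$, let $s$ be an integer nearest to $p/2$. Then $2\le s\le(p+1)/2\le p$, so this choice is allowed. Since $M\le N/p$ and $N\ge p$, for $k\le s$ we have
$$1-\frac{kM}{N-k+1}\ \ge\ 1-\frac{k}{p-k+1}=\frac{p+1-2k}{p+1-k}\ \ge\ \frac{p+1-2k}{p}.$$
For $k=2$, the last inequality has slack $\frac{p-3}{p(p-1)}\ge\frac1{4p}$. Therefore
$$\sum_{k=1}^s\Big(1-\frac{kM}{N-k+1}\Big)\ge\frac{s(p-s)}p+\frac1{4p}\ge\frac{p^2-1}{4p}+\frac1{4p}=\frac p4 .$$
Moreover,
$$\sum_{k=1}^s\frac1{N-k+1}\le\frac{s}{N-s+1}\le\frac{p+1}{N+1}\le\frac{5p}{4N}.$$
Substituting both estimates into (18) and using $\delta\le1$ proves (7).

### B. Proof of Theorem 4

If $R\ge\delta m/(8x^\star)$, the scheme of Theorem 3 has load at most $168R$ and uses no relay cache.

Otherwise, let $x$ be the smallest integer in $[r:x^\star]$ such that
$$R<\frac{\delta p}{8x},\qquad\text{where } p=\min\Big\{m,\binom xr\Big\}.$$
Such an $x$ exists, because $x^\star$ qualifies. By (7),
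$$\frac{M_0}{N}>\frac{\delta}{10x}.\tag{19}$$

Let all users cache the same fraction $M/N$ of every file. The remaining parts have size $\delta$ and form an $(N,1)$ delivery problem. Apply Corollary 1 with this $x$.

The relays store the fixed part during the placement phase. By (19), its size is at most $19\delta N/x<190M_0$.

During delivery, the server sends only the variable part, whose size is at most $\frac{25\delta}{6x}\binom{x-1}r$. This is zero if $x=r$. If $x>r$, then $\binom{x-1}r<m$, and the minimality of $x$ gives
$$R\ge\frac{\delta}{8(x-1)}\binom{x-1}{r}.$$
So the load is at most $\frac{100}{3}R\le168R$.

### C. Proof of Theorem 5

The lower bound is (7) with $M_0=0$, $x=x^\star$ and $p=m$. For the upper bound, write $x=x^\star$. By Lemma 1, it suffices to solve every $(D,d)$ delivery problem with $D\le md$ at cost $260\,md/x$. We divide the users into groups by degree and add the costs of the groups.

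**Large degrees.** The users of degree greater than $(x-1)/17$ have at least $\lceil x/17\rceil$ relays. One MDS multicast code serves them all at cost at most $17md/x$.

**Small degrees.** If other degrees occur, let $r_0$ be the largest of them, and put $y=(x-1)/r_0\ge17$. Then
$$y^{r_0}\le\binom{x-1}{r_0}\le K_{x-1}<m .$$
For $j\ge0$, let $\mathcal R_j$ be the set of degrees $r\in\mathcal R$ with $r_0/2^{j+1}<r\le r_0/2^j$. Apply Theorem 1 to each nonempty $\mathcal R_j$, with
$$\theta_j=\Big\lceil \frac{r_0}{2^{j+1}}\Big\rceil\le\min\mathcal R_j,\qquad Q_j=\Big\lfloor\frac{y^{2^j}}{17}\Big\rfloor\ge\frac{y^{2^j}}{34}.$$
Since $r^r/r!\le e^r$ and $6e<17$,
$$\sum_{r\in\mathcal R_j}\frac{(6rQ_j)^r}{r!}\le\sum_{1\le r\le r_0/2^j}(17Q_j)^r\le2y^{r_0}<2m .$$
By (6), group $j$ costs at most $3md/(\theta_jQ_j)$. Using $y\ge17$ and $x\ge18$, these groups together cost at most
$$\frac{204\,md}{r_0y}\sum_{j\ge0}2^jy^{1-2^j}\le\frac{204\cdot1.12\,md}{x-1}\le\frac{243\,md}{x}.$$
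Adding the cost of the large degrees gives $260\,md/x$.

## VII. Conclusion

We determined the optimal load of cache-aided combination networks within a factor of $84$, for all numbers of relays, user degrees, library sizes and cache sizes. The scheme combines the MN placement with a multi-resolution product of Partition structures. It follows that neither coded placement nor joint design of caching and network coding can improve the load by more than an absolute constant. The same inner code gives constant-factor results for cache-aided relays and for users of mixed degrees.

We have not optimized the constants, and the subpacketization of the scheme is very large. The exact load, order-optimal schemes with small subpacketization, and relay networks without permutation symmetry are left for future work.

## Appendix A: Proof of Lemma 2

For a finitely supported function $\psi$ on $\mathbb N^r$, define $(\Delta_i\psi)(\mathbf k)=\psi(\mathbf k)-\psi(\mathbf k+\mathbf u_i)$, where $\mathbf u_i$ is the $i$-th unit vector. These operators commute. With $\varphi(\mathbf k)=\mathbb 1\{|\mathbf k|<\theta\}$, definition (14) reads $c=\Delta_1\cdots\Delta_r\varphi$.

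The sum of $\Delta_j\psi$ over $k_j\in\mathbb N$ telescopes to the value of $\psi$ at $k_j=0$. Applying this to every $j\notin\mathcal I$ gives
$$C_{\mathcal I}(\mathbf l)=\sum_{\boldsymbol\epsilon\in\{0,1\}^{\mathcal I}}(-1)^{|\boldsymbol\epsilon|}\,\mathbb 1\{|\mathbf l|+|\boldsymbol\epsilon|<\theta\}.$$
For $\mathcal I=\emptyset$, this is $\mathbb 1\{0<\theta\}=1$. If $\mathcal I\ne\emptyset$ and $|\mathbf l|+|\mathcal I|<\theta$, every indicator equals $1$, and the sum is $(1-1)^{|\mathcal I|}=0$.

## Appendix B: Proof of Lemma 3

The group $\Gamma$ has $Q$ elements of length $0$, and $Q2^{k-1}$ elements of length $k$ for each $k\in[\theta-1]$. Hence
$$\sum_{y\in\Gamma}4^{-\lambda(y)}\le Q\Big(1+\sum_{k\ge1}2^{k-1}4^{-k}\Big)=\frac{3Q}2 .$$
Every $\boldsymbol\sigma\in\mathcal S$ satisfies $4^{\theta-1-\sum_i\lambda(\sigma_i)}\ge1$. Therefore
$$|\mathcal S|\le4^{\theta-1}\Big(\sum_{y\in\Gamma}4^{-\lambda(y)}\Big)^r\le4^{r-1}\Big(\frac{3Q}2\Big)^r=\frac{(6Q)^r}4 .$$
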